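\documentclass{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}

\title{Minimal entropy, free products and the Poisson boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sayag and Shalom proved that for a symmetric measure $\lambda$ on the generators of a free group, the infimum of the Furstenberg entropy $h_\lambda$ over all measures on the group is the entropy of the Poisson boundary of some random walk. We show that this does not extend to all groups, and we locate the threshold among free products of finitely generated amenable groups. The statement holds for every finitely supported generating $\lambda$ if and only if each factor has polynomial growth of degree at most four. Thus it holds for $\Z^4*\Z$ and fails for $\Z^5*\Z$. For a given $\lambda$, it holds exactly when a non-linear Green function is not summable. We also obtain a formula for the minimal entropy of a free product in terms of its factors. The results cover a large class of $f$-divergences.
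\end{abstract}

\section{Introduction}
Two aims guide this work. One is to decide whether the minimal entropy of a group is always the entropy of one of its Poisson boundaries, as it is in the cases computed by Sayag and Shalom \cite{SS}. The other is to develop the tool that gives the answer: a potential theory for the non-linear equation satisfied by entropy minimizers.

\subsection{The attainment problem}
Let $G$ be an infinite finitely generated group. Let $\lambda$ be a finitely supported probability measure on $G$ which is \emph{generating}, meaning that its support generates $G$ as a semigroup. Following \cite{SS}, for a quasi-invariant probability measure $\nu$ on a $G$-space put
\[
h_{\lambda,f}(\nu)=\sum_{g}\lambda(g)\int f\Big(\frac{dg\nu}{d\nu}\Big)\,d\nu,
\qquad
I_{\lambda,f}(G)=\inf_{\eta\in M(G)}h_{\lambda,f}(\eta),
\]
where $M(G)$ is the set of fully supported probability measures on $G$. The choice $f(t)=t\ln t$ gives the Furstenberg entropy. We assume throughout that $f$ is smooth on $(0,\infty)$, that $f(1)=0$ and $f''>0$, and that
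\begin{equation}\label{steep}
f(z)-zf'(z)+f'(1/z)\longrightarrow-\infty\qquad(z\to\infty).
\end{equation}
This includes $t\ln t$, $-\ln t$ and $(t^\alpha-1)/(\alpha^2-\alpha)$ for all $\alpha\ne0,1$.

Write $\B(G,\mu)$ for the Poisson boundary of a generating measure $\mu$, with its harmonic measure. The number $I_{\lambda,f}(G)$ is always the infimum of $h_{\lambda,f}(\B(G,\mu))$ over $\mu$ (Proposition \ref{boundaries}). So one is led to ask:

\begin{problem}\label{problem}
Is there a generating probability measure $\mu$ on $G$ with
\begin{equation}\label{attain}
I_{\lambda,f}(G)=h_{\lambda,f}(\B(G,\mu))\,?
\end{equation}
\end{problem}

For amenable groups the answer is positive, since they carry Liouville measures \cite{KV,Ro}. Theorem C of \cite{SS} gives a positive answer for free groups when $\lambda$ is symmetric and supported on the free generators and their inverses. In the sequel \cite{Sa}, Sayag proved that every amenable action has the same minimal entropy as $G$. He deduced that the harmonic measure found in \cite{SS} minimizes entropy among all measures on the boundary of the free group.

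By a \emph{free product} we mean $G=G_1*\dots*G_k$ with $k\ge2$ non-trivial finitely generated factors, excluding $\Z/2*\Z/2$. Our main result is the following.

\begin{thmx}[See Theorem \ref{classification}]\label{A}
For a free product $G$ of amenable groups the following are equivalent:
\begin{enumerate}
\item For every finitely supported generating $\lambda$ there is a generating $\mu$ satisfying \eqref{attain}.
\item Every factor has polynomial growth of degree at most $4$.
\end{enumerate}
If (2) fails, then (1) fails for a symmetric $\lambda$.
\end{thmx}

In (1), $\lambda$ need not be symmetric or supported on the factors. Behind the theorem is a criterion for each individual $\lambda$. It involves the space $\partial G$ of infinite reduced words and the Green function $\Gamma$ of Definition \ref{defgreen}.

\begin{thmx}[See Theorem \ref{criterion}]\label{B}
For a free product $G$ of amenable groups and a given $\lambda$, the following are equivalent:
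\begin{enumerate}
\item Some generating $\mu$ satisfies \eqref{attain}.
\item Some quasi-invariant measure $\nu$ on $\partial G$ has $h_{\lambda,f}(\nu)=I_{\lambda,f}(G)$.
\item $\sum_{x\in G}\Gamma(x)=\infty$.
\end{enumerate}
When they hold, $\nu$ is unique and $(\partial G,\nu)=\B(G,\mu)$ for some $\mu$ of finite entropy. Otherwise $I_{\lambda,f}(G)$ is attained by an atomic measure on one of the spaces $G/G_i$.
\end{thmx}

The explicit computation of \cite{SS} extends as well, with no assumption of amenability.

\begin{thmx}[See Theorem \ref{formula}]\label{C}
Let $G$ be a free product and $\lambda=\sum_i\lambda_i$, with $\lambda_i$ supported on $G_i$. Then
\[
I_{\lambda,f}(G)=\inf\Big\{\sum_{i}h_{\lambda_i,f}(\eta_i)\ :\ \eta_i\in M(G_i),\ \ \sum_i\eta_i(e)=k-1\Big\}.
\]
\end{thmx}

\subsection{A non-linear Green function}
For the Hellinger divergence $f(t)=(\sqrt t-1)^2$, our equation is linear in the square root of the unknown. Then $\Gamma$ is the square of the normalized Green function of the symmetrized walk at its spectral radius, and condition (3) of Theorem \ref{B} says that this walk is divergent. In that linear theory the role of dimension five is known. It was found by Cartwright \cite{Ca}; see also \cite{Wo,CG}. Dussaule and Gekhtman \cite{DG} excluded spectral degeneracy along virtually abelian parabolic subgroups of rank at most four, and \cite{DDG} treats nilpotent ones. These works suggested the threshold in Theorem \ref{A}.

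For the Furstenberg entropy there is no spectral theory and no sum over paths. We use comparison arguments instead. The main analytic step shows that $\sqrt\Gamma$ nevertheless behaves like a linear Green function at large scales along a critical factor of polynomial growth.

Several ideas are borrowed. The convexity inequality and the use of limits of measures on $G$ come from \cite{SS}. The discounted equation is a standard device for Hamilton--Jacobi equations. Martin kernels are controlled through finite cut sets, as in \cite{Der}. The alternative between divergence and atoms is modelled on Patterson--Sullivan theory \cite{DOP}. The measure $\mu$ is built by the greedy method of Connell and Muchnik \cite{CM}, and the regularity argument follows Moser \cite{Mo}.

\section{Preliminaries}\label{sec:prelim}
We abbreviate $h=h_{\lambda,f}$ and $I=I_{\lambda,f}(G)$. The letters $c,C$ denote positive constants depending only on the fixed data, and $\asymp$ means equality up to such constants. By \cite[Section 3.1]{SS}, $h$ is convex, it does not increase under equivariant maps, and $h(\eta*\nu)\le h(\eta)$ for $\eta\in M(G)$.

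\subsection{The entropy operator}
Subtracting a multiple of $t-1$ from $f$, we assume $f'(1)=0$. Let $S=(\supp\lambda\cup(\supp\lambda)^{-1})\setminus\{e\}$. We use the Cayley graph with edges $x\sim xs$ for $s\in S$, and its word length $|x|$. For $u:G\to(0,\infty)$ define
\[
\Psi u(x)=\sum_{s\in S}\psi_s\Big(\frac{u(xs)}{u(x)}\Big),\qquad
\psi_s(z)=\lambda(s)\big(f(z)-zf'(z)\big)+\lambda(s^{-1})f'(1/z).
\]
A direct computation gives
\begin{equation}\label{sym}
\psi_s(1)=0,\qquad \psi_s'<0,\qquad \psi_{s^{-1}}'(1/z)=z\psi_s'(z).
\end{equation}
The operator $\Psi$ commutes with left translations and is unchanged when $u$ is multiplied by a constant. It is \emph{monotone}: if $u(x)=v(x)$ and $u\le v$ at the neighbours of $x$, then $\Psi u(x)\ge\Psi v(x)$. Hence an inequality $\Psi u(x)\ge W(x,u(x))$, with $W$ continuous, passes to positive pointwise infima.

In analogy with \cite{SS}, we call $u$ \emph{BQI} if its ratios $u(xs)/u(x)$ are bounded. A \emph{supersolution} is a BQI function with $\Psi u\ge I$. The group acts on the set $\mathcal K$ of BQI functions with $u(e)=1$ by $(g\cdot u)(x)=u(g^{-1}x)/u(g^{-1})$. We give $\mathcal K$ the topology of pointwise convergence.

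\begin{lemma}\label{harnack}
If $u$ is BQI and $\Psi u\ge-A$, then the ratios of $u$ are bounded in terms of $A$ alone.
\end{lemma}
\begin{proof}
Let $Q=\sup_{x,s}\big(-\psi_s(u(xs)/u(x))\big)$, which is finite and non-negative. By \eqref{sym}, for $z\ge1$,
\[
\psi_{s^{-1}}(1/z)=\int_1^z|\psi_s'(r)|\,\frac{dr}{r}\le C+\frac{|\psi_s(z)|}{2|S|}.
\]
So each term of $\Psi u(x)$ is at most $C+Q/(2|S|)$. It follows that $Q\le A+C|S|+Q/2$, which bounds $Q$. By \eqref{steep}, $\psi_s(\infty)=-\infty$ for all $s$ in $\supp\lambda\setminus\{e\}$, or for all $s$ in its inverse. The ratios along these $s$ are therefore bounded above, and these $s$ generate $G$ as a semigroup.
\end{proof}

\begin{lemma}\label{tangent}
Let $\nu$ be a quasi-invariant probability measure on a $G$-space $X$. Let $\xi\mapsto u_\xi\in\mathcal K$ be measurable and equivariant, with uniformly bounded ratios. Then
\[
h(\nu)\ge\int\Psi u_\xi(e)\,d\nu(\xi),
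\]
with equality if and only if $\frac{dg\nu}{d\nu}(\xi)=u_\xi(g)$ a.e.\ for all $g$.
\end{lemma}
\begin{proof}
Apply $f(r)\ge rf'(z)+f(z)-zf'(z)$ with $r=\frac{dg\nu}{d\nu}(\xi)$ and $z=u_\xi(g)$. Equivariance gives
\[
\int f'(u_\xi(g))\,dg\nu=\int f'\big(1/u_\xi(g^{-1})\big)\,d\nu .
\]
Integrating and averaging over $\lambda$ yields the inequality. Equality means $r=z$ for $g\in\supp\lambda$, and hence for all $g$ by the cocycle identity.
\end{proof}

Taking $X=G$ and the map $x\mapsto x\cdot u$, we get for BQI $u$ and $\eta\in M(G)$
\begin{equation}\label{onG}
h(\eta)\ge\sum_x\eta(x)\Psi u(x^{-1}),\quad\text{with equality iff $\eta(x)$ is proportional to $u(x^{-1})$.}
\end{equation}

\subsection{The Green function}
\begin{lemma}\label{discount}
Let $Y\subset G$, and let $V$ be BQI with $\Psi V=I$ off $Y$. For $\epsilon>0$ there is $u_\epsilon$ with $u_\epsilon\asymp_\epsilon V$ and
\[
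\Psi u_\epsilon=I-\epsilon\mathbf 1_Y\ln(u_\epsilon/V),\qquad \sup_G u_\epsilon/V=\sup_Yu_\epsilon/V .
\]
It is invariant under every left translation preserving $V$ and $Y$. Both $\Psi u_\epsilon$ and the ratios of $u_\epsilon$ are bounded uniformly in $\epsilon$.
\end{lemma}
\begin{proof}
Let $A=\|\Psi V-I\|_\infty$. Consider the functions $u$ with $e^{-A/\epsilon}V\le u\le e^{A/\epsilon}V$ and $\Psi u+\epsilon\mathbf 1_Y\ln(u/V)\ge I$. The upper barrier is one of them. Their infimum $u_\epsilon$ is another, and it has the stated invariance.

Where $u_\epsilon$ touches the lower barrier, monotonicity gives equality in the inequality. Elsewhere, a strict inequality would allow us to lower $u_\epsilon$ at one point. So the equation holds. With $b=\sup_Yu_\epsilon/V$, the function $\min(u_\epsilon,bV)$ is in the family, so $u_\epsilon\le bV$. Finally $|\Psi u_\epsilon-I|\le A$, and Lemma \ref{harnack} applies.
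\end{proof}

\begin{prop}\label{limit}
Let $Z$ be a compact metrizable $G$-space. There is a probability measure $\hat\nu$ on $\mathcal K\times Z$ such that, for a.e.\ $(u,\xi)$, we have $\Psi u\equiv I$ and $\frac{dg\hat\nu}{d\hat\nu}(u,\xi)=u(g)$ for all $g$. In particular, supersolutions exist.
\end{prop}
\begin{proof}
Apply Lemma \ref{discount} with $Y=G$ and the summable function $V(x)=(2|S|)^{-|x|}$. The function $\Psi u_\epsilon$ is $O(\epsilon)$-Lipschitz. So any limit of normalized translates of the $u_\epsilon$, as $\epsilon\to0$, has $\Psi u$ constant. By \eqref{onG} this constant is at most $I$. Hence $\sup\Psi u_\epsilon\le I+o(1)$.

Let $\eta_\epsilon\in M(G)$ be proportional to $u_\epsilon(x^{-1})$. By \eqref{onG}, the $\eta_\epsilon$-mean of $\Psi u_\epsilon(x^{-1})$ is $h(\eta_\epsilon)\ge I$. Therefore $\Psi u_\epsilon(x^{-1})\to I$ in $\eta_\epsilon$-probability.

Fix $o\in Z$ and push $\eta_\epsilon$ forward by $x\mapsto(x\cdot u_\epsilon,xo)$. The images live on a fixed compact set and have Radon--Nikodym derivatives $u(g)$. So a weak limit $\hat\nu$ has the same derivatives, and $\Psi u(e)=I$ a.e. Quasi-invariance gives $\Psi u\equiv I$ a.e.
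\end{proof}

\begin{definition}\label{defgreen}
The \emph{Green function} $\Gamma$ is the pointwise infimum of all supersolutions $u$ with $u(e)=1$. We put $\Gamma_y(x)=\Gamma(y^{-1}x)$.
\end{definition}

\begin{lemma}\label{green}
\begin{enumerate}
\item $\Gamma$ is a supersolution, and $\Psi\Gamma=I$ off $e$.
\item Every supersolution satisfies $u(xy)\ge u(x)\Gamma(y)$.
\item Let $e\notin\Omega\subset G$, and let $v$ be BQI with $\Psi v\ge I$ on $\Omega$. If $v\ge\Gamma$ on the outer boundary of $\Omega$, then $v\ge\Gamma$ on $\Omega$.
\item The image $\nu$ of $\hat\nu$ in $Z$ satisfies $g\nu\ge\Gamma(g)\nu$. Its normalized restriction to any invariant Borel set of positive measure has entropy at most $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{harnack} and monotonicity show that $\Gamma$ is a supersolution. If $\Psi\Gamma(x)>I$ with $x\ne e$, we could lower $\Gamma(x)$. This proves (1), and (2) is the definition applied to $x^{-1}\cdot u$. For (3), the function equal to $\min(v,\Gamma)$ on $\Omega$ and to $\Gamma$ elsewhere is a supersolution. The first part of (4) follows from (2). For the second, the corresponding normalized restriction of $\hat\nu$ has entropy $I$ by Lemma \ref{tangent}.
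\end{proof}

\begin{prop}\label{boundaries}
If $\mu$ is generating and $m$ is a $\mu$-stationary measure on a compact metrizable $G$-space, then $h(m)\le h(\B(G,\mu))$. Moreover $I=\inf_\mu h(\B(G,\mu))$.
\end{prop}
\begin{proof}
Let $\nu_\B$ be the harmonic measure. Furstenberg's conditional measures $m_b$, for $b\in\B(G,\mu)$, satisfy $gm=\int m_b\,d(g\nu_\B)(b)$ for all $g$. Since $f$-divergences do not increase under Markov kernels, $h(m)\le h(\nu_\B)$.

Now take $m$ on the compact space of supersolutions in $\mathcal K$. Lemma \ref{tangent} gives $h(\nu_\B)\ge h(m)\ge I$. On the other hand, $h(\nu_\B)=h(\mu*\nu_\B)\le h(\mu)$ for every $\mu\in M(G)$.
\end{proof}

\section{Entropy minimizers on the boundary of a free product}
From now on $G$ is a free product. In this section the factors are arbitrary.

\subsection{The boundary and the Martin kernels}
An element of $G$ is a reduced word of \emph{syllables}, which are non-trivial elements of the factors. Let $\ell(x)$ be the number of syllables of $x$. Prefixes are always taken syllable by syllable, and $\xi_n$ is the prefix of length $n$ of $\xi\in\partial G$.

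Let $T_i\subset G$ be the set of words, including $e$, that do not start in $G_i$. If $x$ ends in $G_i$, then $T(x)=xT_i$ is the set of words with prefix $x$. If $y\in T_i$ and $ys\notin T_i$, then $y^{-1}$ is a prefix of $s$. So only finitely many edges leave $T_i$, and there is $r$ such that
\begin{equation}\label{gate}
\text{all edges leaving $T(x)$ lie in the ball of radius $r$ about $x$.}
\end{equation}

Let $Z=\partial G\sqcup\bigsqcup_iG/G_i$. Let $Z_i$ consist of the coset $G_i$, the infinite words starting in $G_i$, and the cosets whose shortest representative starts in $G_i$. We give $Z$ the topology generated by the translates of the $Z_i$ and their complements. It is compact and metrizable, by a diagonal argument on syllables. For $x$ ending in $G_i$, the \emph{cylinder} of $x$ is $[x]=x(Z\setminus Z_i)$. Cylinders of distinct words of the same length are disjoint.

If $j\ne i$ and $a\in G_j\setminus\{e\}$, then $aZ_i\subset Z\setminus Z_i$. Hence a probability measure $\nu$ with $g\nu\ge\Gamma(g)\nu$ for all $g$ satisfies $\nu(Z\setminus Z_i)\ge c$, and so
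\begin{equation}\label{lowershadow}
\nu[x]\ge c\,\Gamma(x^{-1}).
\end{equation}

\begin{lemma}\label{mult}
If the product $xy$ is reduced, then $\Gamma(xy)\asymp\Gamma(x)\Gamma(y)$. Also $\sum_{\ell(x)=n}\Gamma(x)\le C$ for all $n$.
\end{lemma}
\begin{proof}
The lower bound is Lemma \ref{green}(2). For the upper bound use Lemma \ref{green}(3) with $\Omega=T(x)$ and $v=C\Gamma(x)\Gamma_x$, which is allowed by \eqref{gate}. The last assertion is \eqref{lowershadow} for the measure of Lemma \ref{green}(4).
\end{proof}

\begin{lemma}\label{martin}
For $\xi\in\partial G$, the limit $K_\xi=\lim y\cdot\Gamma$ exists as $y\in G$ shares longer and longer prefixes with $\xi$. It is equivariant in $\xi$, and $\Psi K_\xi\equiv I$. There is $\sigma<1$ such that
\begin{equation}\label{holder}
\big|\ln K_\xi(g)-\ln K_\zeta(g)\big|\le C\sigma^{n-\ell(g)}\qquad\text{if }\xi_n=\zeta_n\text{ and }\ell(g)\le n.
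\end{equation}
\end{lemma}
\begin{proof}
Let $y,z\in T(\xi_n)$ and $v=\ln(\Gamma_y/\Gamma_z)$. For $1\le m\le n$ put $\Omega_m=G\setminus T(\xi_m)$, and let $\omega_m$ be the oscillation of $v$ on the ball of radius $r$ about $\xi_m$. Then $\omega_m\le C$. By Lemma \ref{green}(3) and \eqref{gate}, the values of $v$ on $\Omega_m$ lie between its extreme values on this ball.

Subtracting the equations for $\Gamma_y$ and $\Gamma_z$ gives $\sum_sb_s(x)(v(xs)-v(x))=0$ on $\Omega_n$, with $b_s(x)\asymp1$. Fix $m_0$ so that the ball of radius $r+1$ about $\xi_m$ always lies in $\Omega_{m+m_0}$, and suppose $m+m_0\le n$. The function $v-\inf_{\Omega_{m+m_0}}v$ is non-negative on that ball and solves the same equation. So its values on the ball of radius $r$ are comparable, which gives $\omega_m\le(1-c)\omega_{m+m_0}$.

Thus $\omega_m\le C\sigma^{n-m}$. This proves convergence and \eqref{holder}, and the other assertions pass to the limit.
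\end{proof}

\subsection{A criterion for minimizers}
By Lemmas \ref{tangent} and \ref{martin}, every quasi-invariant measure $\nu$ on $\partial G$ has $h(\nu)\ge I$. Equality holds exactly when $\frac{dg\nu}{d\nu}(\xi)=K_\xi(g)$ for all $g$. We then call $\nu$ a \emph{minimizer}.

\begin{prop}\label{minimizer}
\begin{enumerate}
\item There is at most one minimizer, and it satisfies $\nu[x]\asymp\Gamma(x^{-1})$.
\item If there is no minimizer, then some $G/G_i$ carries a quasi-invariant probability measure of entropy at most $I$.
\item A minimizer exists if and only if $\sum\Gamma=\infty$.
\item If some generating $\mu$ satisfies \eqref{attain}, then a minimizer exists.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $x$ end in $G_i$. For $\xi\notin Z_i$, Lemma \ref{mult} gives $K_\xi(x^{-1})\asymp\Gamma(x^{-1})$. Integrating over $Z\setminus Z_i$ and using \eqref{lowershadow}, we get $\nu[x]\asymp\Gamma(x^{-1})$, with constants independent of $\nu$. So any two minimizers satisfy $\nu\ge c\nu'$. Let $b$ be maximal with $\nu\ge b\nu'$. If $b<1$, then $(\nu-b\nu')/(1-b)$ is a minimizer and dominates $c\nu'$, contradicting maximality.

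(2) Let $\nu$ be the measure on $Z$ from Lemma \ref{green}(4). If it charges $\partial G$, its normalized restriction is a minimizer. Otherwise it charges some $G/G_i$.

(3) If a minimizer exists, then $\sum_{\ell(x)=n}\Gamma(x)\ge c$ for all $n$, by (1). If none exists, the measure $\nu$ in (2) has an atom at some coset $G_i$. The cosets $x^{-1}G_i$, $x\in T_i$, are distinct and have mass at least $\Gamma(x)\nu(\{G_i\})$. So $\Gamma$ is summable on $T_i$. By Lemma \ref{mult} it is summable on $G=G_iT_i$.

(4) Take a $\mu$-stationary measure $m$ on $Z$. By the maximum principle it gives no mass to the infinite countable orbits $G/G_i$. So it lives on $\partial G$, and $h(m)\le I$ by Proposition \ref{boundaries}.
\end{proof}

\subsection{Realizing the minimizer as a harmonic measure}
We use the following result of Chawla, Forghani, Frisch and Tiozzo \cite{CFFT}. Suppose a countable group acts non-elementarily on a geodesic hyperbolic space, with a loxodromic WPD element, and $\mu$ is generating with finite entropy. Then the Gromov boundary with the hitting measure is the Poisson boundary. This applies to the Bass--Serre tree of $G$, whose boundary is $\partial G$. The hitting measure is the only $\mu$-stationary measure there \cite{MT}.

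\begin{prop}\label{harmonic}
Suppose that a minimizer $\nu$ exists, and that for some $\delta>0$ the function $\Gamma^{1-\delta}$ is summable on every factor. Then $(\partial G,\nu)=\B(G,\mu)$ for a generating $\mu$ of finite entropy.
\end{prop}
\begin{proof}
It suffices to find such a $\mu$ with $\sum_g\mu(g)K_\xi(g)=1$ a.e.

Every word $x$ has two different extensions by two syllables whose cylinders have measure at least $c\nu[x]$. This follows from Lemma \ref{mult} and Proposition \ref{minimizer}(1). So cylinder measures decay exponentially. Increasing $\sigma<1$ if necessary, we get $\Gamma(y)\le C\sigma^{\ell(y)}$, and hence
\begin{equation}\label{decay}
\sum_{\ell(y)=n}\Gamma(y)\Gamma(y^{-1})\le C\sigma^n .
\end{equation}
Fix $\epsilon>0$ with $\sigma_1=e^\epsilon\sigma<1$. Call a reduced word $x_1\cdots x_N$ \emph{good} if
\[
\Gamma(x_{N-i}^{-1})\ge e^{-A-\epsilon i}\qquad(0\le i<N).
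\]
There are at most $Ce^{A+\epsilon i}$ choices for $x_{N-i}$ in a good word. Given the preceding syllables, the $i$-th condition fails with $\nu$-probability at most $Ce^{-\delta(A+\epsilon i)}$. Fix $A$ so that these bounds have sum at most $1/8$.

We claim that for $\xi\in\partial G$ and $0\le n\le N$,
\begin{equation}\label{spikes}
\sum_g\nu[g]K_\xi(g)\le C\sigma_1^{N-n},
\end{equation}
where $g$ runs over the good words of length $N$ sharing exactly $n$ initial syllables with $\xi$. Note that $\Gamma(x^{-1})K_\xi(x)\le1$ for all $x$, by Lemma \ref{green}(2). This settles $n=N$. For $n<N$ write $g=xy$, where $x$ is the prefix of length $n+1$. Since $\xi\notin[x]$, Lemma \ref{mult} gives
\[
\nu[g]K_\xi(g)\le C\,\Gamma(y^{-1})\Gamma(x^{-1})\,K_\xi(x)\Gamma(y)\le C\,\Gamma(y^{-1})\Gamma(y).
\]
Summing over $y$ by \eqref{decay}, and then over the last syllable of $x$, proves the claim.

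We now construct increasing finitely supported measures $\mu_j$, carried by words of length at most $N_j$, such that
\[
\varphi_j(\xi):=1-\sum_g\mu_j(g)K_\xi(g)\ge2^{-j}.
\]
Let $\mu_1$ be a small multiple of $\lambda$. Given $\mu_j$, put $m=C_0j$ and $N=N_{j+1}=N_j+2m$, where $C_0$ is a large fixed integer. By \eqref{holder}, $\varphi_j$ varies by a factor of at most $2$ on each cylinder of length $N-m$. Define $\kappa(g)=\nu[g]\inf_{[g]}\varphi_j$ for good words $g$ of length $N$. Splitting according to whether $n\ge N-m$ in \eqref{spikes}, we get
\[
\sum_g\kappa(g)K_\xi(g)\le C\varphi_j(\xi)+C\sigma_1^m\le C_1\varphi_j(\xi),
\]
with $C_1$ independent of $j$. So $\mu_{j+1}=\mu_j+\kappa/(2C_1)$ has $\varphi_{j+1}\ge\varphi_j/2$.

The words failing a condition with $i<m$ carry at most a quarter of the mass of $\varphi_j\nu$. Those failing one with $i\ge m$ carry at most $Ce^{-\delta\epsilon m}\le2^{-j}/4$, again at most a quarter. Hence $\|\kappa\|\ge\frac14\int\varphi_j\,d\nu$. It follows that $1-\|\mu_j\|=\int\varphi_j\,d\nu$ decays exponentially.

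Thus $\mu=\lim\mu_j$ is a generating probability measure and $\mu*\nu=\nu$. Since $N_j=O(j^2)$, the support of $\mu_j$ has $\exp(O(j^4))$ elements. So $\mu$ has finite entropy.
\end{proof}

\section{The Green function along an amenable factor}
Fix an amenable factor $H=G_i$ and put $T=T_i$. Each $x\in G$ is uniquely $\pi(x)\bar x$, with $\pi(x)\in H$ and $\bar x\in T$. The sets $aT$, for $a\in H$, are the \emph{fibres} of $\pi$. Choose a finite set $B\subset T$ containing $e$ and all points of $T$ with a neighbour outside $T$, and large enough that $Y=HB$ is connected. Then $Y$ is quasi-isometric to $H$, and every edge between different fibres lies in $Y$.

\begin{prop}\label{factor}
There are an $H$-invariant $U\in\mathcal K$ and $\theta\ge0$ with $\Psi U=I+\theta\mathbf 1_Y$. Moreover:
\begin{enumerate}
\item $\sum_{a\in H}\Gamma(a)^{1-\delta}<\infty$ for some $\delta>0$.
\item If $H$ has polynomial growth of degree at most $4$, then $\theta>0$.
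\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{An invariant solution and an energy inequality}\label{sub:energy}
The function $V(x)=\Gamma(\bar x)$ is BQI and $H$-invariant, and $\Psi V=I$ off $Y$. Take $u_\epsilon$ from Lemma \ref{discount}. The function $\ln(u_\epsilon/V)$ has bounded oscillation on $Y$, uniformly in $\epsilon$. By Lemma \ref{discount} and Lemma \ref{green}(3), applied to $T\setminus B$, we get $u_\epsilon/u_\epsilon(e)\asymp V$ uniformly in $\epsilon$. A subsequential limit is an $H$-invariant $U\asymp V$ with $\Psi U=I+\theta\mathbf 1_Y$ for some real $\theta$.

Put $w=\Gamma/U$. By Lemma \ref{mult}, $w(x)\asymp\Gamma(\pi(x))$, and this tends to $0$ as $\pi(x)\to\infty$. For an edge $y=xs$ define
\[
t_{xy}=\ln\frac{w(y)}{w(x)},\qquad c_{xy}(\tau)=-U(y)e^{\tau/2}\psi_s'\Big(e^\tau\frac{U(y)}{U(x)}\Big).
\]
The numbers $t=t_{xy}$ are bounded, and $c_{yx}(-\tau)=c_{xy}(\tau)$ by \eqref{sym}. For bounded $\tau$ we have $c_{xy}(\tau)\asymp U(x)$, and the first two derivatives of $\ln c_{xy}$ are bounded. By definition,
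\begin{equation}\label{difference}
U(x)(\Psi U-\Psi\Gamma)(x)=\sum_{y\sim x}\int_0^{t_{xy}}c_{xy}(\tau)e^{\tau/2}\,d\tau .
\end{equation}
So if $\zeta\ge0$ and $\sum U\zeta<\infty$, then
\begin{equation}\label{energy}
\sum_xU\zeta\,(\Psi\Gamma-\Psi U)=\sum_{\{x,y\}}E_{xy}(\zeta),\quad
E_{xy}(\zeta)=\int_0^{t_{xy}}c_{xy}(\tau)\big(\zeta(y)e^{-\tau/2}-\zeta(x)e^{\tau/2}\big)d\tau .
\end{equation}
Separating the even and odd parts of the exponentials, we find for any function $\chi$
\[
E_{xy}(\chi^2)\le U(x)\big[-c(\chi(x)^2+\chi(y)^2)t^2+C(\chi(x)-\chi(y))^2\big].
\]
Let $\chi_N(x)=(1-\ell(\bar x)/N)_+$. By Lemma \ref{mult}, $U\chi_N^2$ is summable on each fibre, and
\begin{equation}\label{cutoff}
\sum_{x\in aT}\sum_{y\sim x}U(x)(\chi_N(x)-\chi_N(y))^2\le C/N .
\end{equation}
Let $\rho:H\to[0,1]$ be finitely supported. Take $\chi=(\rho\circ\pi)\chi_N$ in \eqref{energy}, use $\Psi\Gamma\ge I$, and let $N\to\infty$. This gives
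\begin{equation}\label{cacc}
-\theta\sum_{x\in Y}U(x)\rho(\pi x)^2+c\sum_{x\sim y}U(x)\rho(\pi x)^2t_{xy}^2\le C\sum_{x\sim y}(\rho(\pi x)-\rho(\pi y))^2 .
\end{equation}
Taking for $\rho$ the indicators of F\o lner sets shows that $\theta\ge0$.

Suppose that $H$ is finite and $\theta=0$. Then \eqref{cacc} with $\rho=1$ shows that $\Gamma$ is proportional to $U$. The same argument applies to each supersolution $\Gamma_y$, so $\Gamma$ is a homomorphism. Then $\Gamma(x)+\Gamma(x^{-1})\ge2$, and $\sum_{\ell(x)=n}\Gamma(x)$ is at least the number of words of length $n$. This is unbounded, contrary to Lemma \ref{mult}. So the proposition holds for finite $H$, and we now assume that $H$ is infinite.

\subsection{Superpolynomial growth}\label{sub:super}
Suppose that $H$ does not have polynomial growth. By the theorems of Gromov and Varopoulos (see \cite{Wo}), for every $d>2$ the Sobolev inequality $\|g\|_{2d/(d-2)}\le C_d\|\nabla g\|_2$ holds for finitely supported functions on $H$.

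For $q=1$ we have
\[
\int_0^{t}c_{xy}(\tau)\big(e^{qt-\tau/2}-e^{\tau/2}\big)d\tau\ge c\,U(x)t^2 .
\]
Changing $q$ changes the left side by $O(|1-q|U(x)t^2)$. So we can fix $q<1$ for which the inequality still holds.

Let $b>0$ and $\zeta=(w^q-b)_+$, which is supported on finitely many fibres. Every $E_{xy}(\zeta)$ is non-negative. If $\zeta(x),\zeta(y)>0$, then $E_{xy}(\zeta)\ge cU(x)w(x)^qt^2$, because the constant $-b$ contributes $2b\int_0^tc_{xy}(\tau)\sinh(\tau/2)\,d\tau\ge0$.

Apply \eqref{energy} to $\zeta\chi_N^2$. As $\theta\ge0$ and $\Psi\Gamma=I$ off $e$, the left side is at most $C$. On the right,
\[
E_{xy}(\zeta\chi_N^2)=\chi_N(x)^2E_{xy}(\zeta)+O\big(U(x)|t|\,|\chi_N(x)-\chi_N(y)|\big),
\]
and the error occurs only on edges meeting the support of $\zeta$. The sum of the errors tends to $0$ by \eqref{cutoff}, \eqref{cacc} and Cauchy--Schwarz. Letting $N\to\infty$ and then $b\to0$, we obtain $\sum_{x\sim y}U(x)w(x)^qt_{xy}^2<\infty$.

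So $w^{q/2}$ has finite Dirichlet energy on $Y$, hence on $H$, and it tends to $0$. The Sobolev inequality, applied to its truncations, gives $\Gamma|_H\in\ell^{qd/(d-2)}$. For large $d$ this exponent is less than $1$, which proves Proposition \ref{factor}(1) in this case.

\subsection{Polynomial growth}\label{sub:poly}
Suppose that $H$ has polynomial growth of degree $d\ge1$. If $\theta>0$, then $U(x)e^{-\epsilon|\pi(x)|}$ is a supersolution for small $\epsilon$. Hence $\Gamma(a)\le e^{-\epsilon|a|}$ on $H$, and the proposition holds. It remains to prove the following.

\begin{lemma}\label{critical}
If $\theta=0$, then $d\ge3$ and $\Gamma(a)\asymp|a|^{4-2d}$ for $a\in H\setminus\{e\}$.
\end{lemma}

Indeed, $\Gamma$ is summable on $H$ by Lemma \ref{mult}. So $\theta=0$ forces $2d-4>d$, that is $d\ge5$, and then $\Gamma^{9/10}$ is summable on $H$.

We recall the linear theory that we need. Consider a graph of bounded degree, quasi-isometric to $H$, with conductances $\asymp1$. Its balls $Y(y,R)$ have size $\asymp R^d$, and the $L^2$ Poincar\'e inequality and the John--Nirenberg inequality hold. In addition:
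\begin{itemize}
\item[(P1)] If $g\ge0$ is subharmonic on $Y(y,CR)$ and $q>0$, then $\max_{Y(y,R)}g^q$ is at most $C_q$ times the mean of $g^q$ on $Y(y,CR)$.
\item[(P2)] If $g$ is non-negative and superharmonic on $Y(y,CR)$, and $g\ge1$ on half of $Y(y,R)$, then $g\ge c$ on $Y(y,R)$.
\item[(P3)] The probability of hitting a fixed non-empty finite set from $y$ is $1$ if $d\le2$, and is $\asymp(1+|y|)^{2-d}$ if $d\ge3$.
\end{itemize}
The first two are the weak Harnack inequalities of \cite[Chapter 8]{BB}, applied to the metric graph. The third follows from the Gaussian estimates of \cite{De}.

\begin{proof}[Proof of Lemma \ref{critical}]
\emph{Step 1: reduction to $Y$.} Give the edges of $G$ any symmetric conductances comparable to $U(x)$. By \eqref{cutoff} each fibre is a recurrent network, so the associated walk always returns to $Y$. An excursion from $Y$ stays in one fibre. The induced walk on $Y$ is therefore reversible with bounded steps, and its non-zero conductances between distinct points are $\asymp1$. So (P1)--(P3) apply to it.

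Suppose a function is bounded on the fibre $aT$ and subharmonic there. By optional stopping, it is subharmonic on $aB$ for the induced walk, and its supremum on $aT$ is attained on $aB$.

\emph{Step 2: the gradient of $v=\ln w$ decays.} For bounded $t$ and all large $p$,
\begin{equation}\label{power}
c_{xy}(0)\frac{1-e^{-pt}}p\le\int_0^tc_{xy}(\tau)e^{\tau/2}\,d\tau\le c_{xy}(0)\frac{e^{pt}-1}p .
\end{equation}
The left side of \eqref{difference} vanishes off $e$. So for such a $p$, both $w^p$ and $w^{-p}$ are subharmonic off $e$ for the conductances $c_{xy}(0)$.

By \eqref{cacc}, the sum of $t^2$ over the Cayley edges in any ball of $Y$ of radius $R$ is at most $CR^{d-2}$. By the Poincar\'e inequality, $v$ has bounded mean oscillation on $Y$. By John--Nirenberg, there is $q>0$ such that on every ball the mean of $e^{q|v-\bar v|}$ is at most $C$, where $\bar v$ is the mean of $v$ on that ball. Applying (P1) to $w^{\pm p}$, we conclude that the oscillation of $v$ on $Y(y,c|y|)$ is at most $C$. A chain of $O(\ln(2+|y|))$ such balls joins $y$ to a fixed neighbourhood of $e$. Hence, for some $A>0$,
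\begin{equation}\label{polylower}
w(x)\ge c(1+|\pi(x)|)^{-A}.
\end{equation}

Now let $Y(y,CR)\subset Y(y,c|y|)$, and let $v_-\le v_+$ be the extreme values of $v$ on $Y(y,CR)$. If $v\le(v_-+v_+)/2$ on half of $Y(y,R)$, apply (P2) to $e^{pv_+}-w^p$. Otherwise apply it to $e^{-pv_-}-w^{-p}$. Since $v_+-v_-\le C$, in either case the oscillation of $v$ on $Y(y,R)$ is at most $(1-c)(v_+-v_-)$.

Iterating gives $|t_{xy}|\le C(1+|\pi(x)|)^{-\alpha}$ on $Y$, for some $\alpha>0$. By Step 1 this holds on all edges of $G$. Put $\phi=\sqrt w$. In view of \eqref{polylower}, there is $\beta\in(0,1)$ with
\begin{equation}\label{gradient}
|t_{xy}|\le C\phi(x)^\beta .
\end{equation}

\emph{Step 3: $\phi$ is almost harmonic.} The midpoint conductances $\bar c_{xy}=c_{xy}(t_{xy}/2)$ are symmetric. Let $Lg(x)=\sum_{y\sim x}\bar c_{xy}(g(y)-g(x))$. Taylor expansion at the midpoint gives
\[
\int_0^tc_{xy}(\tau)e^{\tau/2}\,d\tau=2\bar c_{xy}(e^{t/2}-1)+O(\bar c_{xy}|t|^3).
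\]
Put $R(x)=\phi(x)^{1+\beta}\sum_y\bar c_{xy}t_{xy}^2$. By \eqref{difference} and \eqref{gradient}, $|L\phi|\le CR$ off $e$. Strict convexity gives
\[
L(\phi^{1+\beta})\ge(1+\beta)\phi^\beta L\phi+cR,
\]
which is at least $cR/2$ wherever $\phi$ is small. Recall that $\phi(x)\to0$ as $\pi(x)\to\infty$. So for a large constant $b$, outside finitely many fibres, $\phi-b\phi^{1+\beta}$ is superharmonic, $\phi+b\phi^{1+\beta}$ is subharmonic, and both are comparable to $\phi$.

By Step 1 and the maximum principle, $\phi|_Y$ is comparable to the probability of hitting a finite set. Since $\phi\to0$, (P3) gives $d\ge3$ and $\phi(a)\asymp|a|^{2-d}$.
\end{proof}

\section{Applications to the attainment problem}
\subsection{The criterion and the formula}
\begin{theorem}\label{criterion}
Let all factors be amenable. Then \eqref{attain} has a solution iff a minimizer $\nu$ exists, iff $\sum\Gamma=\infty$. In that case $\nu$ is unique, and $(\partial G,\nu)=\B(G,\mu)$ for some $\mu$ of finite entropy. Otherwise $I$ is attained on some $G/G_i$, and this $G_i$ does not have polynomial growth of degree at most $4$.
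\end{theorem}
\begin{proof}
The first two assertions follow from Propositions \ref{minimizer}, \ref{harmonic} and \ref{factor}(1). If there is no minimizer, Proposition \ref{minimizer}(2) gives a measure $m$ on some $G/G_i$ with $h(m)\le I$. Apply Lemma \ref{tangent} to the map $xG_i\mapsto x\cdot U$, with $U$ from Proposition \ref{factor}. It gives $h(m)\ge I+\theta\,m(\{G_i\})$. So $h(m)=I$ and $\theta=0$, and Proposition \ref{factor}(2) concludes the proof.
\end{proof}

\begin{theorem}\label{formula}
Let the factors be arbitrary, and let $\lambda=\sum\lambda_i$ with $\lambda_i$ supported on $G_i$. Then $I$ is the infimum of $\sum_ih_{\lambda_i,f}(\eta_i)$ over all $\eta_i\in M(G_i)$ with $\sum_i\eta_i(e)=k-1$. This infimum is attained if and only if a minimizer exists.
\end{theorem}
\begin{proof}
Every quasi-invariant $\nu$ on $\partial G$ has $h(\nu)\ge I$, and $h(\eta*\nu)\le h(\eta)$ for $\eta\in M(G)$. So $I$ is the infimum of $h$ over such $\nu$.

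The map $(a,\xi)\mapsto a\xi$ identifies $G_i\times(\partial G\setminus Z_i)$ with $\partial G$, and $G_i$ acts on the first coordinate. Given $\nu$, let $\eta_i$ be the law of that coordinate. Then $\sum_i(1-\eta_i(e))=1$ and $h(\nu)\ge\sum_ih_{\lambda_i,f}(\eta_i)$.

Conversely, given $(\eta_i)$, define a Markov measure $\nu$ as follows. The first syllable is $a\in G_i\setminus\{e\}$ with probability $\eta_i(a)$. A syllable in $G_i$ is followed by $a\in G_j\setminus\{e\}$, $j\ne i$, with probability $\eta_j(a)/\eta_i(e)$. The constraint makes these probability distributions. In each of the identifications above, $\nu$ is a product measure with first factor $\eta_i$. Hence $\nu$ is quasi-invariant and $h(\nu)=\sum_ih_{\lambda_i,f}(\eta_i)$.
\end{proof}

\subsection{Groups for which no Poisson boundary is minimal}
\begin{prop}\label{counter}
Let $G=H*H'$, where $H$ is amenable and does not have polynomial growth of degree at most $4$. Let $\lambda_1,\lambda_2$ be finitely supported generating probability measures on $H,H'$. For all small $\epsilon>0$, no generating $\mu$ satisfies \eqref{attain} for $\lambda=(1-\epsilon)\lambda_1+\epsilon\lambda_2$.
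\end{prop}
\begin{proof}
Apply Section \ref{sec:prelim} to $(H,\lambda_1)$, and let $\Psi_1$, $h_1$, $\Gamma_1$ be its operator, entropy and Green function. Its minimal entropy is $0$ by \cite[Section 6]{SS}. We first show that $\Gamma_1$ is summable.

Define $c_{xy}(\tau)$ on $H$ as in Subsection \ref{sub:energy}, with $U=1$. The symmetric walk with conductances $c_{xy}(0)$ is transient, and its Green function $g$ is BQI and tends to $0$; see \cite{Wo}. By \eqref{difference} and \eqref{power}, with $g^{1/p}$ in place of $\Gamma$, we have $\Psi_1(g^{1/p})\ge0$ for large $p$. Hence $\Gamma_1$ tends to $0$ at infinity.

Now the arguments of Subsection \ref{sub:super} and Lemma \ref{critical} apply with $G$ and $Y$ both replaced by $H$, and with $U=1$, $\theta=0$ and one-point fibres. In the case of superpolynomial growth they give $\Gamma_1\in\ell^1$. In the case of degree $d\ge5$ they give $\Gamma_1(a)\asymp|a|^{4-2d}$, which is summable too.

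Let $\eta_0\in M(H)$ be proportional to $\Gamma_1(x^{-1})$. Put $p_0=\eta_0(e)$ and $\kappa=\Psi_1\Gamma_1(e)$. By \eqref{onG},
\[
h_1(\eta)\ge\kappa\,\eta(e)\qquad(\eta\in M(H)),
\]
with equality exactly for $\eta=\eta_0$. Since $\eta_0$ is not invariant, $\kappa>0$.

Let $0<p<p_0$. There are $\eta'\in M(H)$ with $h_1(\eta')$ arbitrarily small, and then $\eta'(e)<p$. The convex combination $\eta$ of $\eta_0$ and $\eta'$ with $\eta(e)=p$ has $h_1(\eta)\le\kappa p+h_1(\eta')$. So the infimum of $h_1$ subject to $\eta(e)=p$ is $\kappa p$, and it is not attained.

Suppose that some $\mu$ satisfies \eqref{attain}. By Proposition \ref{minimizer}(4), the infimum in Theorem \ref{formula} is attained, say by $(\eta_1,\eta_2)$. The previous paragraph forces $\eta_1(e)\ge p_0$, so $I\ge(1-\epsilon)\kappa p_0$. On the other hand, a fixed BQI measure on $H'$ with mass $1-p_0/2$ at $e$ shows that $I\le(1-\epsilon)\kappa p_0/2+C\epsilon$. For small $\epsilon$ this is a contradiction.
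\end{proof}

\begin{theorem}\label{classification}
Let $G$ be a free product of amenable groups. If every factor has polynomial growth of degree at most $4$, then \eqref{attain} has a solution for every $\lambda$. Otherwise it has no solution for some symmetric $\lambda$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{criterion}. For the second, apply Proposition \ref{counter} to an offending factor $H$ and the free product $H'$ of the remaining factors, with $\lambda_1,\lambda_2$ symmetric.
\end{proof}

\section{Final remarks}
\subsection{One-ended examples}
The negative answer to Problem \ref{problem} does not depend on having many ends. Let $(G,\lambda)$ be as in Proposition \ref{counter}. On $G\times\Z$ take the average $\lambda'$ of $\lambda$ and the simple random walk on $\Z$. Product measures show that $I_{\lambda',f}(G\times\Z)\le I/2$.

Suppose that a Poisson boundary of $G\times\Z$ attained the minimal entropy. Let $\Z$ act trivially on $Z$. As in Proposition \ref{minimizer}(4), a stationary measure on $Z$ would then be a minimizer for $(G,\lambda)$, and there is none. So \eqref{attain} can fail on the one-ended right-angled Artin group $(\Z^5*\Z)\times\Z$.

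\subsection{What is not settled}
The measure $\mu$ of \cite[Theorem C]{SS} is symmetric and finitely supported. We claim neither property for the measure built in Proposition \ref{harmonic}. For non-amenable factors, \eqref{attain} still implies $\sum\Gamma=\infty$, but we have proved the converse only under the summability hypothesis of that proposition. Finally, the counterexamples contain large amenable subgroups, and our methods do not decide Problem \ref{problem} for general hyperbolic groups.

\end{document}
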